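\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}[1]{\mathcal{#1}}
\newcommand{\BB}[1]{\mathbb{#1}}
\newcommand{\CIS}[1]{\llbracket #1\rrbracket}
\newcommand{\ol}[1]{\overline{#1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title[Gaussian inference from two global statements]{Gaussoids capture Gaussian inference from\\ two global conditional independence statements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Boege's conjecture that every minimal gaussoid extension of at most
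two global conditional independence statements is realizable. There are at
most four such extensions. Each has rational positive-definite realizations
arbitrarily close to the identity matrix and is algebraically realizable over
every infinite field. Hence the gaussoid axioms imply all valid Gaussian
inference rules with two global antecedents. This fails for three global
antecedents over every field, and for one antecedent over every finite field.
We also settle the case of three elementary antecedents. There the gaussoid
axioms are complete for algebraic Gaussians over infinite fields, and they
become complete for Gaussian distributions after adding a single rule of
Lněnička and Matúš.
\end{abstract}

\maketitle

\section{Introduction}

A conditional independence (CI) statement $(A,B|C)$ says that two groups $A$
and $B$ of random variables are independent once a third group $C$ has been
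observed. Such statements are called \emph{global}, and those in which $A$ and
$B$ are single variables are \emph{elementary}. The inference problem for a
class of distributions asks which formulas
\[
  \tag{$\Rightarrow$}\label{eq:inf}
  a_1\wedge\dots\wedge a_k \;\Rightarrow\; c_1\vee\dots\vee c_l
\]
between CI statements are valid throughout the class. The $a_s$ are the
\emph{antecedents} of the formula and the $c_t$ are its \emph{consequents}.

For discrete random variables, Studený showed that the valid formulas have no
finite axiomatization~\cite{Stu92}, but that those with two global antecedents
all follow from the semigraphoid axioms~\cite{Stu94}. Matúš later strengthened
the second result by constructing linear representations~\cite{Mat04}.

For regular Gaussian distributions the basic rules are the \emph{gaussoid
axioms}~\cite{Mat05,LM07}. Again no finite axiomatization
exists~\cite{Sul09}, and the inference problem is polynomial-time equivalent
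to the existential theory of the reals~\cite{Boe21}. Complete answers are known
in restricted settings. Lněnička and Matúš~\cite{LM07} found all valid rules
on four variables. Drton, Henckel, Hollering and Misra~\cite{DHHM24} conjecture
that the gaussoid axioms suffice when one statement is added to a Bayesian
network, and they verify this on four variables. For arbitrarily many
variables, Boege~\cite[Theorem~3.3]{Boe22} proved that the minimal gaussoid
extensions of two \emph{elementary} statements are realizable. He deduced that
in characteristic zero the gaussoid axioms imply every valid rule with two
elementary antecedents. A global statement stands for an unbounded number of
elementary ones, so this is weaker than the Gaussian counterpart of Studený's
theorem. That counterpart was posed as~\cite[Conjecture~7.1]{Boe22}.

In this article we prove the conjecture, over all infinite fields and with an
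explicit list of the minimal extensions (Theorem~\ref{thm:global}). Neither the
number of global antecedents nor the range of fields can be enlarged. The
result is also the first step in a complete treatment of three elementary
antecedents (Theorem~\ref{thm:three}). Lněnička and Matúš found one such rule
which is valid for Gaussian distributions but not for gaussoids. We show that,
on any number of variables, it is the only rule that has to be added.

Section~\ref{sec:prelim} fixes notation and recalls the tools that we take
from~\cite{Boe22}. Section~\ref{sec:main} states the theorems and derives
their logical consequences. Sections~\ref{sec:rescale} and~\ref{sec:regr}
develop one construction method for each theorem, and
Section~\ref{sec:proof} contains the proofs. Section~\ref{sec:remarks} gives
the examples which limit further generalization.

\section{Preliminaries}
\label{sec:prelim}

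Our notation follows~\cite{Boe22}. The ground set $N$ is finite, elements are
identified with singletons, juxtaposition denotes union and $\oplus$ denotes
symmetric difference. The set $\A_N$ consists of the elementary statements
$(ij|K)=(ji|K)$ with $i\ne j$ and $K\subseteq N\setminus ij$. A subset of
$\A_N$ is a \emph{gaussoid} if it satisfies
\begin{align}
 (ij|L)\wedge(ik|jL) &\;\Leftrightarrow\; (ik|L)\wedge(ij|kL),
   \tag{G1}\label{G1}\\
 (ij|kL)\wedge(ik|jL) &\;\Leftrightarrow\; (ij|L)\wedge(ik|L),
   \tag{G2}\label{G2}\\
 (ij|L)\wedge(ij|kL) &\;\Rightarrow\; (ik|L)\vee(jk|L)
   \tag{G3}\label{G3}
\end{align}
whenever $i,j,k$ are distinct and $L\subseteq N\setminus ijk$.

In a global statement $(A,B|C)$ the three sets are pairwise disjoint and $A,B$
are non-empty. A gaussoid \emph{satisfies} this statement if it contains
\[
  [A,B|C] := \{(ab|K) : a\in A,\ b\in B,\ C\subseteq K\subseteq ABC\setminus ab\}.
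\]
A \emph{minimal gaussoid extension} of some statements is a gaussoid which is
inclusion-minimal among those satisfying them. The next lemma is standard.

\begin{lemma}\label{lem:expand}
A gaussoid which contains $(ab|C)$ for all $a\in A$ and $b\in B$ contains
$[A,B|C]$.
\end{lemma}

\begin{proof}
We derive $(ab|K)\in[A,B|C]$ by induction on $|K|$. Let $k\in K\setminus C$;
by symmetry assume $k\in B$. The gaussoid contains $(ab|K\setminus k)$ and
$(ak|K\setminus k)$ by induction, hence $(ab|K)$ by~\eqref{G2}.
\end{proof}

Call $(ij|K)$ and $(kl|L)$ \emph{adjacent} if $|ijkl\cup(K\oplus L)|=3$. In the
language of~\cite{BK20}, they are then different squares of one
three-dimensional face of the $N$-cube. The two antecedents of each gaussoid
axiom are adjacent, so a set without adjacent statements is a gaussoid.

\begin{lemma}\label{lem:adjacent}
Two adjacent statements of a gaussoid $\G G$ lie in a common subset of $\G G$
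of the form $[i,jk|L]$.
\end{lemma}

\begin{proof}
If the statements concern different pairs $ij$ and $ik$, then, up to exchanging
$j$ and $k$, they form one side of \eqref{G1} or \eqref{G2}. The two sides of
either axiom together make up $[i,jk|L]$. Otherwise the statements are $(ij|L)$
and $(ij|kL)$. By \eqref{G3} we may assume $(ik|L)\in\G G$, and the first case
applies to $(ij|L)$ and $(ik|L)$.
\end{proof}

A symmetric $N\times N$ matrix $\Gamma$ over a field is \emph{principally
regular} if all principal submatrices $\Gamma_K$ are invertible. We then put
\[
  \Gamma_{ij\cdot K} := \Gamma_{ij}-\Gamma_{i,K}\Gamma_K^{-1}\Gamma_{K,j}
  = \frac{\det\Gamma_{iK,jK}}{\det\Gamma_K},
  \qquad
  \CIS\Gamma := \{(ij|K)\in\A_N : \Gamma_{ij\cdot K}=0\}.
\]
The set $\CIS\Gamma$ is a gaussoid; see \cite{Mat05} and
\cite[Section~4]{Boe22}. It is called \emph{algebraically realizable}, or an
\emph{algebraic Gaussian}, over that field. If the field is ordered and all
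principal minors are positive, it is \emph{positively realizable}, or a
\emph{positive Gaussian}. The positive Gaussians over $\BB R$ are the CI
structures of regular Gaussian distributions.

Our realizations will have rational functions over an infinite field $\BB K$ as
entries. Evaluation at a point preserves principal regularity and the gaussoid
as soon as the point avoids the zeros of finitely many non-zero polynomials
(cf.~\cite[Lemma~5.1]{Boe22}). Such points exist over $\BB K$, and for
$\BB K=\BB Q$ they are dense. We refer to this step as \emph{specialization}.

A \emph{sign matrix} is a diagonal matrix $D$ with entries $d_i=\pm1$. A
symmetric matrix of rational functions is \emph{near $D$} if it is defined at
the origin and takes the value $D$ there. Such a matrix is principally regular.
The \emph{generic matrix near $D$} has diagonal $D$ and independent variables
above the diagonal. It realizes the empty gaussoid, because
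$\Gamma_{ij\cdot K}$ is the variable $\Gamma_{ij}$ plus a function of the other
variables.

\begin{definition}
A gaussoid is \emph{tame} if, for every infinite field $\BB K$ and every sign
matrix $D$, it equals $\CIS\Gamma$ for a matrix $\Gamma$ of rational functions
over $\BB K$ which is near $D$.
\end{definition}

The \emph{swap} by $Z\subseteq N$ maps $(ij|K)$ to
$(ij|K\oplus(Z\setminus ij))$. Swaps preserve adjacency and the gaussoid
axioms~\cite{BDKS19}, and they map $[A,B|C]$ to
$[A,B|C\oplus(Z\setminus AB)]$. The idea of working near all sign matrices at
once, so that swaps become compatible with positivity, is due to
Boege~\cite[Proposition~5.7]{Boe22}.

\begin{lemma}\label{lem:tame}
Swaps preserve algebraic realizability over each field, and they preserve
tameness. A tame gaussoid is algebraically realizable over every infinite field
and has rational positive-definite realizations arbitrarily close to the
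identity.
\end{lemma}

\begin{proof}
It suffices to swap one element $z$. By \cite[Proposition~4.3]{Boe22}, if
$\Gamma$ is principally regular, then so is the symmetric matrix with entries
\[
 \Gamma'_{zz}=-1/\Gamma_{zz},\qquad \Gamma'_{iz}=\Gamma_{iz}/\Gamma_{zz},\qquad
 \Gamma'_{ij}=\Gamma_{ij\cdot z}\qquad(i,j\ne z),
\]
and $\CIS{\Gamma'}$ is the swap of $\CIS\Gamma$ by $z$. If $\Gamma$ is near
$D$, then $\Gamma'$ is near the sign matrix in which $d_z$ is negated. The
second assertion follows by specialization, taking for $D$ the identity.
\end{proof}

\section{Statement of the main results}
\label{sec:main}

Our first theorem proves \cite[Conjecture~7.1]{Boe22}.

\begin{theorem}\label{thm:global}
Over every ground set, at most two global CI statements have at most four
minimal gaussoid extensions, and each of them is tame. In particular, each is
algebraically realizable over every infinite field and has rational
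positive-definite realizations arbitrarily close to the identity matrix.
\end{theorem}

With three statements there are exceptions to tameness. For distinct
$i,j,k,l\notin L$ we call
\[
  \{(ij|kL),\,(ik|lL),\,(il|jL)\}
  \qquad\text{and}\qquad
  \{(ij|klL),\,(ik|jL),\,(il|L)\}
\]
a \emph{cyclic triple} and a \emph{graded triple}, respectively. Neither
contains adjacent statements, and the swap by $jl$ exchanges them. Both are
known from the four-variable case; see \cite{LM07} and
\cite[Section~7]{Boe22}. In particular, positive Gaussians satisfy the rule
\[
  \tag{LM}\label{LM}
  (ij|kL)\wedge(ik|lL)\wedge(il|jL)\;\Rightarrow\;(ij|L)
\]
of \cite[Lemma~10]{LM07}. Our second theorem says that larger ground sets
produce no new exceptions.

\begin{theorem}\label{thm:three}
Over every ground set, a minimal gaussoid extension of at most three elementary
CI statements is tame unless it is a cyclic or a graded triple. It is always
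algebraically realizable over every infinite field. It is positively realizable
over $\BB Q$ if and only if it is not a cyclic triple.
\end{theorem}

\begin{corollary}\label{cor:complete}
Let $\varphi$ be a formula \eqref{eq:inf}, with any number of global
consequents, which is valid for all algebraic Gaussians over some infinite
field or for all positive Gaussians over some ordered field.
\begin{enumerate}
\item If $\varphi$ has at most two global antecedents, then every gaussoid
satisfies $\varphi$.
\item If $\varphi$ has at most three antecedents, all elementary, then in the
algebraic case every gaussoid satisfies $\varphi$. In the positive case every
gaussoid which obeys \eqref{LM} satisfies $\varphi$.
\end{enumerate}
\end{corollary}

\begin{proof}
We argue as in \cite[Lemma~3.2]{Boe22}. A gaussoid $\G G$ which satisfies the
antecedents contains a minimal gaussoid extension $\G H$ of them. If $\G H$ is
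realizable in the relevant sense, then $\G H$ satisfies a consequent, and so
does $\G G$. Every ordered field contains $\BB Q$, so the two theorems leave
only the positive case of (2) with $\G H$ a cyclic triple. Applying \eqref{LM}
to the three rotations of $(j,k,l)$ gives $(ij|L),(ik|L),(il|L)\in\G G$. Hence
$\G H\subseteq[i,jkl|L]\subseteq\G G$ by Lemma~\ref{lem:expand}. We now replace
$\G H$ by a minimal gaussoid extension of $(i,jkl|L)$ inside $\G G$, which is
positively realizable by Theorem~\ref{thm:global}.
\end{proof}

To prove Theorem~\ref{thm:global} we swap the two conditioning sets into
$\emptyset$ and a set $M$ which avoids all other variables of the statements. A
rescaling argument then shows that it is enough to control the statements whose
conditioning set lies inside $M$, and this is done by an explicit matrix. For
Theorem~\ref{thm:three}, Lemma~\ref{lem:adjacent} merges two adjacent
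statements into one global statement, so that Theorem~\ref{thm:global} applies.
If no two are adjacent, the main case is that several statements share a
variable~$x$. They are then linear equations in the $x$th column of the matrix,
and we determine which other CI equations lie in their span.

\section{Rescaling and graph separation}
\label{sec:rescale}

Fix $M\subseteq N$ and put $V=N\setminus M$ and
$\A_N(M)=\{(ij|L)\in\A_N: L\subseteq M\}$. Let $\G B\subseteq\A_N(M)$. For
$L\subseteq M$ let $G_L$ be the graph on $N\setminus L$ in which $xy$ is an
edge if and only if $(xy|L)\notin\G B$. Define
\[
 \ol{\G B} := \{(ij|KL)\in\A_N : K\subseteq V,\ L\subseteq M,\
   \text{no path in $G_L[ijK]$ joins $i$ and $j$}\},
\]
where $G_L[ijK]$ is the induced subgraph. Note that
$\ol{\G B}\cap\A_N(M)=\G B$.

For $M=\emptyset$ the following lemma is, up to duality, the realizability of
graph separation in \cite[Theorem~1]{LM07}. The rescaling in its proof is
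equivalent to a generic change of the diagonal entries in $V$. The effect of
such a change on a Gaussian CI structure is also described by
Leonelli~\cite[Proposition~3]{Leo26}.

\begin{lemma}\label{lem:rescale}
Suppose that for every infinite field and every sign matrix $D$ there is a
matrix $\Gamma$ near $D$ with $\CIS\Gamma\cap\A_N(M)=\G B$. Then $\ol{\G B}$ is
a tame gaussoid, and it is contained in every gaussoid which contains $\G B$.
\end{lemma}

\begin{proof}
Let $(ij|KL)\in\ol{\G B}$, let $A$ be the component of $i$ in $G_L[ijK]$ and
put $B=ijK\setminus A$. Then $(ab|L)\in\G B$ for all $a\in A$ and $b\in B$, and
$(ij|KL)\in[A,B|L]$. By Lemma~\ref{lem:expand}, every gaussoid containing
$\G B$ contains $\ol{\G B}$.

Given $\Gamma$, take new variables $t_x$ for $x\in V$ and put $t_x=1$ for
$x\in M$. Define $\Phi_{xx}=\Gamma_{xx}$ and $\Phi_{xy}=t_xt_y\Gamma_{xy}$ for
$x\ne y$. This matrix is near $D$. For $(xy|L)\in\A_N(M)$ we have
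$\Phi_{xy\cdot L}=t_xt_y\Gamma_{xy\cdot L}$. So the gaussoid $\CIS\Phi$
contains $\G B$, and therefore $\ol{\G B}$.

Conversely, let $(ij|KL)\notin\ol{\G B}$ with $K\subseteq V$ and
$L\subseteq M$. Choose a shortest path $i=x_0,\dots,x_\ell=j$ in $G_L[ijK]$ and
let $P\subseteq K$ be the set of its interior vertices. Substitute $t_x=0$ for
$x\in K\setminus P$ and $t_x=1$ otherwise. This turns $\det\Phi_{iKL,jKL}$ into
\[
  \det\Gamma_{iPL,jPL}\prod_{x\in K\setminus P}\Gamma_{xx}
  = \pm\det\bigl(\Gamma_{x_ax_b\cdot L}\bigr)_{0\le a<\ell,\;0<b\le\ell}
    \cdot\det\Gamma_L\prod_{x\in K\setminus P}\Gamma_{xx}.
\]
The entries with $b>a+1$ vanish because the path has no chords. Those with
$b=a+1$ correspond to edges of $G_L$ and do not vanish. The matrix on the right
is thus triangular and invertible, so $(ij|KL)\notin\CIS\Phi$.
\end{proof}

\section{Regression vectors and edges of the cube}
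\label{sec:regr}

Let $\Gamma$ be principally regular on a ground set $W$ over an infinite field
$\BB F$. We view the subsets of $W$ as the vertices of a cube. For
$y\notin K$, the \emph{edge} $f=(y|K)$ joins $K$ to $yK$ and has
\emph{direction}~$y$. Its \emph{regression vector} $r(f)\in\BB F^W$ is the
unique vector $r$ supported on $yK$ with $r_y=1$ and $(\Gamma r)_K=0$. Thus
$r_K=-\Gamma_K^{-1}\Gamma_{K,y}$.

Each $o\in W$ gives two facets $F_o^0=\{S:o\notin S\}$ and
$F_o^1=\{S:o\in S\}$ of the cube. We attach to them the hyperplanes
\[
  H_o^0=\{r: r_o=0\},\qquad H_o^1=\{r:(\Gamma r)_o=0\}.
\]
Call $(y|K)$ \emph{free} if $(yo|K\setminus o)\notin\CIS\Gamma$ for all
$o\in W\setminus y$.

\begin{lemma}\label{lem:facet}
If $f$ lies in $F_o^c$, then $r(f)\in H_o^c$. For free $f$ the converse holds,
and $r(f)$, $r(g)$ are linearly independent for every edge $g\ne f$.
\end{lemma}

\begin{proof}
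The first claim is the definition of $r(f)$. The vector $r=r(y|K)$ lies in
neither $H_y^0$ nor $H_y^1$, since $r_y=1$ and
$(\Gamma r)_y=\det\Gamma_{yK}/\det\Gamma_K$. For $o\notin yK$ we have
$(\Gamma r)_o=\Gamma_{yo\cdot K}$, and uniqueness of regression vectors gives
\begin{equation}\label{eq:equal}
 (yo|K)\in\CIS\Gamma \iff r(y|K)\in H_o^1 \iff r(y|K)=r(y|oK)
 \iff r(y|oK)\in H_o^0.
\end{equation}
This proves the converse for free edges. Finally, some facet contains $g$ but
not $f$. Its hyperplane contains $r(g)\ne0$ but not $r(f)$.
\end{proof}

If $\Gamma$ is near a sign matrix, then $r(y|K)$ equals the unit vector $e_y$
at the origin. In that case edges with pairwise different directions have
linearly independent regression vectors.

\begin{lemma}\label{lem:threevec}
Let $\Gamma$ be near a sign matrix and let $f_0,f_1,f_2$ be distinct edges with
linearly dependent regression vectors. If $f_1$ and $f_2$ are free, they lie in
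a common square. If $f_0$ is free as well, then it lies in the same square.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:facet} the three vectors are pairwise independent, so each is
in the span of the other two. The set $Y$ of their directions has at most two
elements. For $o\notin Y$, two of the edges lie in the same facet $F_o^c$. Then
$H_o^c$ contains all three vectors, so $F_o^c$ contains each of the edges that
is free. Thus the free ones lie in a common face of dimension $|Y|\le2$.
\end{proof}

\begin{lemma}\label{lem:fourvec}
Let $\Gamma$ be the generic matrix near a sign matrix. Let $f_0,f_1,f_2,f_3$ be
distinct edges such that no two of $f_1,f_2,f_3$ lie in a common square. If the
four regression vectors are linearly dependent, then the edges lie in a common
three-dimensional face.
\end{lemma}

\begin{proof}
All edges are free. By Lemma~\ref{lem:threevec} any three of the four vectors
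are independent, so each is in the span of the others. By
Lemma~\ref{lem:facet}, no facet contains exactly three of the edges. The set
$Y$ of directions has at most three elements. It therefore suffices to exclude
that, for some $o\notin Y$, two of the edges, $g_1,g_2$, lie in $F_o^0$ and the
other two, $h_1,h_2$, lie in $F_o^1$.

Suppose this happens. Write $h_s=(y_s|oK_s)$ with $o\notin K_s$ and put
$h_s'=(y_s|K_s)$. The vectors $r(g_s)$ and $r(h'_s)$ are supported on
$W\setminus o$ and defined over the field $\BB F_0$ generated by the entries of
$\Gamma_{W\setminus o}$. As $r(h_1')$ and $r(h_2')$ are independent, there is
$v\in\BB F_0^{W\setminus o}$ with $v^Tr(h_1')=0\ne v^Tr(h_2')$. Substitute
$\tau v$ for the variables in row and column $o$ of $\Gamma$, where $\tau$ is a
new variable. The new matrix is principally regular, as one sees at $\tau=0$.
So the four regression vectors remain defined, and they remain dependent
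because their $4\times4$ minors vanish identically.

The new matrix satisfies $(y_1o|K_1)$ but not $(y_2o|K_2)$. By
\eqref{eq:equal}, the vector of $h_1$ becomes $r(h_1')$, while that of $h_2$
has a non-zero $o$-coordinate. The vectors $r(g_1),r(g_2),r(h_1')$ are
unaffected by the substitution and have $o$-coordinate zero. Hence these three
are dependent. By symmetry, so are $r(g_1),r(g_2),r(h_2')$.

By Lemma~\ref{lem:threevec}, each $h_s'$ either equals one of $g_1,g_2$ or lies
in a square with both. If $g_1,g_2$ lie in a square, which is then unique and
contained in $F_o^0$, it contains $h_1',h_2'$, and its translate in $F_o^1$
contains $h_1,h_2$. Otherwise $\{h_1',h_2'\}=\{g_1,g_2\}$, and each $h_s$ lies
in a square with $h_s'$. In both cases the four edges split into two pairs,
each within a square. One of the pairs avoids $f_0$, contrary to the
hypothesis.
\end{proof}

Regression vectors determine which statements appear when a variable
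$x\notin W$ is added. For $v\in\BB F^W$, $d=\pm1$ and a new variable $\tau$,
consider the \emph{bordered matrix} on $xW$
\[
  \Phi=\begin{pmatrix} d & \tau v^T\\ \tau v & \Gamma\end{pmatrix}.
\]
It is principally regular, as one sees at $\tau=0$.

\begin{lemma}\label{lem:border}
If $\G S=\CIS\Gamma\cup\{(xy|K): v^Tr(y|K)=0\}$ contains no adjacent
statements, then $\CIS\Phi=\G S$.
\end{lemma}

\begin{proof}
We have $\Phi_W=\Gamma$ and $\Phi_{xy\cdot K}=\tau v^Tr(y|K)$. It remains to
exclude statements $(yz|xK)$. If one of them holds, then setting $\tau=0$ shows
$(yz|K)\in\CIS\Gamma$. By \eqref{G3}, $\G S$ also contains $(xy|K)$ or
$(xz|K)$. Both are adjacent to $(yz|K)$.
\end{proof}

We say that $v$ is \emph{general for} a subspace $U\subseteq\BB F^W$ if it is
orthogonal to $U$ but to no regression vector outside $U$. Such a vector
exists, because $U^\perp$ is not a finite union of proper subspaces. If
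$\Gamma$ is near $D_W$ and $d=d_x$, we scale $v$ to have polynomial entries, so
that $\Phi$ is near $D$.

\section{Proof of the main theorems}
\label{sec:proof}

We begin with two global statements $(A,B|C)$ and $(I,J|K)$, which may
coincide. The swap by $C\cup(K\cap AB)$ turns them into
\[
  (A,B|\emptyset)\quad\text{and}\quad(I,J|M),
  \qquad\text{where } M=(C\oplus K)\setminus ABIJ.
\]
By Lemma~\ref{lem:tame} it suffices to treat this pair. Put $V=N\setminus M$
and consider the two graphs $E_0=\{ab:a\in A,\,b\in B\}$ and
$E_1=\{ij:i\in I,\,j\in J\}$ on $V$. By Lemma~\ref{lem:expand} we are looking
for the minimal gaussoids containing
\[
  \G L=\{(xy|):xy\in E_0\}\cup\{(xy|M):xy\in E_1\}\;\subseteq\;\A_N(M).
\]
The graph $E=E_0\cap E_1$ joins $A\cap I$ completely to $B\cap J$, joins
$A\cap J$ completely to $B\cap I$, and has no other edges. It is therefore a
vertex-disjoint union of at most two complete bipartite graphs with non-empty
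sides, which we call its \emph{blocks}.

Fix an infinite field and a sign matrix $D$. Let $\Sigma$ be the generic matrix
near $D_M$. Suppose that we have chosen polynomial vectors $u_x$, $x\in V$,
indexed by $M$ and vanishing at the origin, such that
\begin{equation}\label{eq:orth}
  u_x^T\Sigma^{-1}u_y=0\qquad\text{for all } xy\in E.
\end{equation}
We obtain a matrix $\Gamma$ near $D$ by putting $\Gamma_M=\Sigma$ and, for
distinct $x,y\in V$,
\begin{equation}\label{eq:template}
  \Gamma_{xx}=d_x,\qquad \Gamma_{M,x}=u_x,\qquad
  \Gamma_{xy}=\begin{cases}
    0, & xy\in E_0,\\
    u_x^T\Sigma^{-1}u_y, & xy\in E_1,\\
    \text{a new variable}, & \text{otherwise.}
  \end{cases}
\end{equation}
The first two cases are consistent by \eqref{eq:orth}. In the third case the
new variable occurs in no other entry, so no statement $(xy|L)$ holds.

\begin{lemma}\label{lem:Mnot1}
If $|M|\ne1$, then $\ol{\G L}$ is the only minimal gaussoid extension of
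$\G L$, and it is tame.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rescale} it suffices to achieve
$\CIS\Gamma\cap\A_N(M)=\G L$. For $M=\emptyset$ this is immediate from
\eqref{eq:template}, so let $|M|\ge2$. For each block, with sides $X$ and $Y$,
take a vector $w$ and an alternating $M\times M$ matrix $S$, both filled with
new variables, and set
\[
  u_x=w\quad(x\in X),\qquad u_y=\Sigma Sw\quad(y\in Y).
\]
Then \eqref{eq:orth} holds because $w^TSw=0$. For each $x\in V$ outside the
blocks, let $u_x$ consist of new variables. By construction
$\G L\subseteq\CIS\Gamma$.

To show that a statement in $\A_N(M)\setminus\G L$ fails, it is enough to give
one evaluation of the variables at which it fails. Statements $(\mu\nu|L)$
with $\mu,\nu\in M$ fail because $\Sigma$ is generic. For the others we
evaluate at $\Sigma=D_M$. Given $\mu\in M$, each $u_x$ can then take the value
$e_\mu$. This needs proof only on the side $Y$ of a block. There we pick
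$\nu\in M\setminus\mu$ and take $w=e_\nu$ and
$S=d_\mu(e_\mu e_\nu^T-e_\nu e_\mu^T)$. Since
$\Gamma_{x\mu\cdot L}$ evaluates to $(u_x)_\mu$, all statements $(x\mu|L)$ with
$x\in V$ fail.

The statements $(xy|L)$ with $xy\in E_0\cup E_1$ remain. At $\Sigma=D_M$ we
have
\[
  \Gamma_{xy\cdot L}=-\sum_{\mu\in L}d_\mu(u_x)_\mu(u_y)_\mu
  \quad(xy\in E_0),\qquad
  \Gamma_{xy\cdot L}=\sum_{\mu\in M\setminus L}d_\mu(u_x)_\mu(u_y)_\mu
  \quad(xy\in E_1).
\]
As $(xy|L)\notin\G L$, each applicable sum has a non-empty range. If
$xy\notin E$, then $x$ and $y$ are not on opposite sides of a block. So $u_x$
and $u_y$ are either equal or depend on disjoint sets of the remaining
variables. We can thus make $u_x=u_y=e_\mu$ for some $\mu$ in the range, which
gives the value $\pm1$. If $xy\in E$, say $x\in X$ and $y\in Y$, pick
$\mu\in L$ and $\nu\in M\setminus L$. Take $w=e_\mu+e_\nu$ and
$S=e_\mu e_\nu^T-e_\nu e_\mu^T$. Then $u_y=d_\mu e_\mu-d_\nu e_\nu$ and
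$\Gamma_{xy\cdot L}=-1$.
\end{proof}

Now let $M=\{\mu\}$. A \emph{cover} is a set $T\subseteq V$ consisting of one
side of each block. There are one, two or four covers, and every set which
meets all edges of $E$ contains one of them. Put
\[
  \G B_T=\G L\cup\{(x\mu|):x\in T\}
  \cup\{(xy|),(xy|\mu): xy\in E_0\cup E_1,\ x\in T\}.
\]

\begin{lemma}\label{lem:M1}
If $M=\{\mu\}$, then the minimal gaussoid extensions of $\G L$ are the sets
$\ol{\G B_T}$, where $T$ is a cover. All of them are tame.
\end{lemma}

\begin{proof}
Let $u_x=0$ for $x\in T$, and let the other $u_x$ be independent variables.
Then \eqref{eq:orth} holds, and $\Gamma$ satisfies $(x\mu|)$ exactly for
$x\in T$. For $xy\in E_0\cup E_1$, one of $\Gamma_{xy}$ and
$\Gamma_{xy\cdot\mu}$ vanishes as prescribed by $\G L$. The other one is
$\pm u_xu_y$, which vanishes exactly if $xy$ meets $T$. Hence
$\CIS\Gamma\cap\A_N(M)=\G B_T$. By Lemma~\ref{lem:rescale}, $\ol{\G B_T}$ is
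tame and is the smallest gaussoid containing $\G B_T$.

Let $\G G\supseteq\G L$ be any gaussoid. By \eqref{G3}, the set
$\{x\in V:(x\mu|)\in\G G\}$ meets every edge of $E$, so it contains a
cover~$T$. In the presence of $(x\mu|)$, the statements $(xy|)$ and $(xy|\mu)$
are equivalent by \eqref{G1} and \eqref{G2}. Thus $\G G$ contains $\G B_T$ and
hence $\ol{\G B_T}$. Finally, the sets $\ol{\G B_T}$ are pairwise incomparable,
as their statements $(x\mu|)$ show.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The empty gaussoid is tame, being realized by the generic matrices. The case of
one or two statements follows from Lemmas~\ref{lem:Mnot1}, \ref{lem:M1}
and~\ref{lem:tame}.
\end{proof}

We turn to Theorem~\ref{thm:three}. In the next two lemmas,
$\G T=\{(i_sj_s|K_s):s=1,2,3\}$ consists of three distinct, pairwise
non-adjacent statements. An infinite field and a sign matrix $D$ are again
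fixed.

\begin{lemma}\label{lem:disjoint}
If the three pairs $i_sj_s$ are pairwise disjoint, then $\G T$ is tame.
\end{lemma}

\begin{proof}
After swapping some of $i_2,i_3,j_3$ we may assume $i_2,i_3\notin K_1$ and
$j_3\notin K_2$. Then $i_tj_t\not\subseteq i_sj_sK_s$ for $s<t$. Start from the
generic matrix near $D$ and, for $s=1,2,3$ in this order, replace the entry at
$i_sj_s$ by $\Gamma_{i_s,K_s}\Gamma_{K_s}^{-1}\Gamma_{K_s,j_s}$. No replacement
affects an earlier one, so the resulting matrix $\Gamma$ is near $D$ and
satisfies $\G T$.

Let $\mathfrak m$ be the maximal ideal of the local ring at the origin. The
three replaced entries lie in $\mathfrak m^2$, and for every statement
\[
  \Gamma_{ij\cdot K}\equiv\Gamma_{ij}-\sum_{k\in K}d_k\Gamma_{ik}\Gamma_{jk}
  \pmod{\mathfrak m^3}.
\]
If $ij$ is none of the three pairs, the linear term is the variable
$\Gamma_{ij}$. If $ij=i_sj_s$, the right side is congruent to
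$\sum_{k\in K\oplus K_s}\pm\Gamma_{ik}\Gamma_{jk}$. The entries in this sum are
distinct variables because the pairs are disjoint. So
$\Gamma_{ij\cdot K}\ne0$ unless $K=K_s$.
\end{proof}

\begin{lemma}\label{lem:shared}
If an element $x$ lies in at least two of the pairs $i_sj_s$, then $\G T$ is
tame or it is a cyclic or graded triple.
\end{lemma}

\begin{proof}
Put $W=N\setminus x$. To a statement $(xy|K)$ we associate the edge $(y|K)$ of
the $W$-cube. Two such statements are adjacent exactly if their edges are
distinct and lie in a common square.

Suppose first that $x$ lies in exactly two pairs. After a swap, the remaining
statement is $(pq|)$ with $p,q\in W$. Let $f_1,f_2$ be the edges of the other
two. By Theorem~\ref{thm:global} there is $\Gamma$ near $D_W$ with
$\CIS\Gamma=\{(pq|)\}$. The edges $f_1,f_2$ are free, because
$(yo|K\setminus o)$ is always adjacent to $(xy|K)$. By
Lemma~\ref{lem:threevec}, the span $U$ of $r(f_1)$ and $r(f_2)$ contains the
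regression vector of no other edge. Bordering $\Gamma$ with a vector that is
general for $U$ realizes $\G T$ near $D$, by Lemma~\ref{lem:border}.

Now let $x$ lie in all three pairs, with edges $f_1,f_2,f_3$. Take the generic
matrix near $D_W$ and let $U$ be the span of the $r(f_s)$. If the three edges
are not in a common three-dimensional face, then by Lemma~\ref{lem:fourvec} no
other edge has its regression vector in $U$, and we conclude as before.

Otherwise let $j,k,l$ be the directions of this face and $L$ its smallest
vertex. Each $f_s$ lies in two of its six squares and no square contains two of
them. So every square contains exactly one. If two of the edges had the same
direction, the two disjoint squares orthogonal to that direction would both
contain the third edge. Hence the edges are $(j|P_jL)$, $(k|P_kL)$, $(l|P_lL)$
with $P_j,P_k,P_l\subseteq jkl$, and each of $j,k,l$ belongs to exactly one of
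these three sets. If their sizes are $1,1,1$, the triple is cyclic. If they are
$2,1,0$ in some order, it is graded.
\end{proof}

The matrix in the next proof comes from entry~20 of \cite[Table~1]{LM07}; see
also \cite[Example~7.3]{Boe22}. We check that it works in every
characteristic.

\begin{lemma}\label{lem:skew}
Cyclic and graded triples are algebraically realizable over every infinite
field. Graded triples are positively realizable over $\BB Q$, and cyclic
triples are not positively realizable over any ordered field.
\end{lemma}

\begin{proof}
First let $N=ijkl$ and $L=\emptyset$. Over $\BB K(t)$, with rows ordered
$j,k,l$, put
\[
  \Gamma=\begin{pmatrix}1&t&a\\ t&1&t\\ a&t&1\end{pmatrix},\qquad
  a=2-t^{-2},\qquad v=(1,t,0)^T.
\]
The principal minors of $\Gamma$ are $1$, $1-t^2$, $1-a^2$ and $a(t^2-a)$. The
minors which decide its CI statements are $t$, $a$, $t(1-a)$ and $a-t^2$. None
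of them is zero, as $a$ has a pole at $t=0$. So $\CIS\Gamma=\emptyset$ and all
edges are free. The regression vectors of $(j|kl)$, $(k|j)$ and $(l|)$ are
proportional to
\[
  (1-t^2,\;at-t,\;t^2-a)^T,\qquad(-t,1,0)^T,\qquad(0,0,1)^T,
\]
and all three are orthogonal to $v$. Suppose that $v^Tr(f)=0$ for a fourth edge
$f$. A square through $f$ contains exactly one of the three edges. By
Lemma~\ref{lem:facet} its hyperplane then equals $v^\perp$, so the square
contains all three, a contradiction. By Lemma~\ref{lem:border}, the bordered
matrix with $x=i$ and $d=1$ realizes the graded triple over $\BB K(t,\tau)$.
For $\BB K=\BB Q$ it is positive-definite at $(t,\tau)=(3/4,0)$, where $a=2/9$.
Specialization gives the required realizations on four elements.

Further elements $x$ are added one at a time, by bordering with a vector that
is general for the zero subspace. This does not change the gaussoid, by
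Lemma~\ref{lem:border}. If $x$ is to stay outside $L$, we take $d=1$. If it is
to join $L$, we take $d=-1$ and then swap $x$ as in Lemma~\ref{lem:tame}. In
both cases the value at $\tau=0$ is the direct sum of $(1)$ and the previous
matrix, so over $\BB Q$ we can specialize to a positive-definite matrix. This
settles graded triples, and a swap gives algebraic realizations of cyclic ones.

The last assertion is the validity of \eqref{LM}. We recall the computation,
which is needed again below. After passing to a Schur complement we may assume
$L=\emptyset$. If a principally regular $\Gamma$ satisfies $(ij|k)$ and
$(ik|l)$, then
$\Gamma_{ij}=\Gamma_{il}\Gamma_{kl}\Gamma_{jk}/(\Gamma_{kk}\Gamma_{ll})$, and
therefore
\begin{equation}\label{eq:kappa}
  \Gamma_{il\cdot j}=(1-\kappa)\,\Gamma_{il},\qquad
  \kappa=\frac{\Gamma_{jk}\Gamma_{kl}\Gamma_{lj}}
              {\Gamma_{jj}\Gamma_{kk}\Gamma_{ll}}.
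\end{equation}
If all principal minors are positive, then $\kappa^2<1$. So $(il|j)$ forces
$\Gamma_{il}=0$ and hence $\Gamma_{ij}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\G H$ be a minimal gaussoid extension of $\G T\subseteq\A_N$. By
Theorem~\ref{thm:global} we may assume $|\G T|=3$. Suppose that two statements
of $\G T$ are adjacent and let $c$ be the third. By Lemma~\ref{lem:adjacent} we
have $\G T\subseteq[i,jk|L]\cup\{c\}\subseteq\G H$ for suitable $i,j,k,L$. Then
$\G H$ is also a minimal gaussoid extension of the two global statements
$(i,jk|L)$ and $c$, and it is tame by Theorem~\ref{thm:global}. If no two
statements are adjacent, then $\G H=\G T$ and
Lemmas~\ref{lem:disjoint}--\ref{lem:skew} apply. For tame $\G H$ the
realizability claims follow from Lemma~\ref{lem:tame}.
\end{proof}

\section{Remarks and examples}
\label{sec:remarks}

The proof of Theorem~\ref{thm:global} is effective. A formula with two global
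antecedents is valid exactly if each of their minimal gaussoid extensions
satisfies a consequent. There are at most four extensions, and membership in
each is a connectivity test in a graph on at most $|N|$ vertices. By
Lemma~\ref{lem:expand}, a global consequent requires at most $|N|^2$ such
tests. Hence this part of the Gaussian inference problem is solvable in
polynomial time.

The answer is particularly simple if $|(C\oplus K)\setminus ABIJ|\ge2$. All
graphs $G_L$ other than $G_\emptyset$ and $G_M$ are then complete, and the only
minimal extension is $[A,B|C]\cup[I,J|K]$.

\begin{example}[Four minimal extensions]
For $(12,34|\emptyset)$ and $(13,24|5)$ we have $M=\{5\}$ and $E=\{14,23\}$.
The covers are $12$, $13$, $24$ and $34$, so the bound in
Theorem~\ref{thm:global} is attained. Accordingly, the rule
\[
 (12,34|)\wedge(13,24|5)\;\Rightarrow\;(12,5|)\vee(13,5|)\vee(24,5|)\vee(34,5|)
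\]
is valid, and none of its consequents can be dropped.
\end{example}

For positive Gaussians, \eqref{LM} already shows that
Corollary~\ref{cor:complete}\,(1) does not extend to three antecedents. That
rule depends on positivity, but the following one does not.

\begin{example}[Three global antecedents]\label{ex:three}
The rule
\[
  (45,1|2)\wedge(45,2|3)\wedge(34|1)\;\Rightarrow\;(34|)\vee(35|1)
\]
is valid for algebraic Gaussians over every field. Indeed, \eqref{eq:kappa}
applies with $(j,k,l)=(1,2,3)$ to both $i=4$ and $i=5$, with the same $\kappa$.
The third antecedent gives $\Gamma_{34}=0$ or $\kappa=1$, and $\kappa=1$ gives
$(35|1)$.

On the other hand, $[45,1|2]\cup[45,2|3]\cup\{(34|1)\}$ violates the rule, and
it is a gaussoid. Each of the three parts is a gaussoid. Statements $(ij|K)$
and $(kl|L)$ from different parts are never adjacent, because
$ijkl\cup(K\oplus L)$ contains $1$, $2$, $3$ and one of $4$, $5$.
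\end{example}

It was observed in \cite[Section~7]{Boe22} that completeness fails over the
field with two elements. It fails over all other finite fields too.

\begin{proposition}\label{prop:finite}
Let $\BB K$ be a finite field of characteristic $p$. On all sufficiently large
ground sets, the algebraic Gaussians over $\BB K$ satisfy
\[
  (12|)\;\Rightarrow\bigvee_{K\subseteq N\setminus12,\ |K|=p}(12|K).
\]
In particular, the gaussoid $\{(12|)\}$ is then not realizable over $\BB K$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be principally regular. If $N$ is large enough in terms of
$|\BB K|$, the pigeonhole principle and Ramsey's theorem give
$K\subseteq N\setminus12$ of size $p$ such that each of $\Gamma_{1k}=\alpha$,
$\Gamma_{2k}=\beta$, $\Gamma_{kk}$ and $\Gamma_{kl}$ is constant for distinct
$k,l\in K$. The all-ones vector is an eigenvector of $\Gamma_K$, and its
eigenvalue $\lambda$ is non-zero because $\Gamma_K$ is invertible. Hence
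$\Gamma_{12\cdot K}=\Gamma_{12}-p\,\alpha\beta/\lambda=\Gamma_{12}$.
\end{proof}

Corollary~\ref{cor:complete}, Example~\ref{ex:three} and
Proposition~\ref{prop:finite} together give the exact range of completeness for
global statements.

\begin{corollary}
Let $\BB K$ be a field and $k\ge1$. The gaussoid axioms imply, over all ground
sets, every rule with at most $k$ global antecedents which is valid for
algebraic Gaussians over $\BB K$ if and only if $\BB K$ is infinite and
$k\le2$. \qed
\end{corollary}

For Gaussian distributions, the number three in
Corollary~\ref{cor:complete}\,(2) is optimal as well. The gaussoid
$\{(12|),(12|34),(34|1),(34|2)\}$ obeys \eqref{LM} vacuously, but it is not
positively realizable over $\BB R$; see \cite[Example~7.4]{Boe22}. For
algebraic Gaussians, the rule in Example~\ref{ex:three} can be written with
five elementary antecedents. This leaves one case that we have not decided.

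\begin{question}
Do the gaussoid axioms imply every rule with four elementary antecedents which
is valid for algebraic Gaussians over $\BB C$?
\end{question}

\end{document}
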